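# Spaces of matrices of constant rank over a finite field

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $F$ be a finite field with $q$ elements, and $V,W$ two finite-dimensional vector spaces over $F$. A subspace $T$ of $\mathrm{Hom}(V,W)$ has *constant rank* $r\ge 1$ if all its non-zero elements have rank $r$. Geometrically, the graphs of the elements of $T$ form a family of subspaces of $V\oplus W$, any two of which meet in the same dimension.

There is an elementary source of such spaces. Following [E-H], we say that $T$ is a *compression space* if there are subspaces $V_1\subset V$ and $W_1\subset W$ with
$$\operatorname{codim}V_1+\dim W_1=r\ ,\qquad u(V_1)\subset W_1\ \text{ for all } u\in T\ .$$
Under this condition, $u$ has rank $r$ if and only if it induces a surjection $V_1\to W_1$ and an injection $V/V_1\to W/W_1$; in particular $\ker u\subset V_1$. For fixed $r$, these spaces can have arbitrarily large dimension.

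Here is an example of a different kind. Let $L$ be the extension of $F$ of degree $e$. The maps $v\mapsto u\times v$ (cross product) from $L^3$ to itself, for $u\in L^3$, form an $F$-vector space $\mathcal C_e$ of dimension $3e$ and constant rank $2e$. It is not a compression space, because its kernels span $L^3$, and so do its images.

For $q>r$, Gow proved that a space of $n\times n$ matrices of constant rank $r$ has dimension $\le n$ [G1]. In [G3] he studied the structure of its kernels when the dimension is at least $2r+1$. We find the exact point where the non-elementary spaces disappear:

**Theorem A.** *Assume $q>r$. Let $T$ be a space of constant rank $r$ which is not a compression space. Then $\dim T\le \frac32 r$. If equality holds, then after dividing $V$ by the common kernel of $T$ and replacing $W$ by $TV$, the space $T$ is isomorphic to $\mathcal C_{r/2}$.*

The idea is to look at the union $P$ of the kernels. The image and the kernel of $u$ depend polynomially on $u$, with degrees adding up to $r$, so after transposing we may assume that the image has degree $\le r/2$. If $\dim T>\frac32r$, this forces $P$ to be a linear subspace. We then conclude by induction if $P\neq V$, and by the Chevalley–Warning theorem if $P=V$ (§1). The case of equality requires a closer study of the incidences between kernels (§2).

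In §3 we turn to the problem, studied in [D-G-S], [G2] and [G3], of finding the largest dimension of a space of symmetric or alternating forms of constant rank.

**Theorem B.** *Assume $q>r$ and $n\ge r$.*

a) *If $q$ is odd, the largest dimension of a space of symmetric forms on $F^n$ of constant rank $r$ is $\max(r,\,n-\frac r2)$ for $r$ even, and $r$ for $r$ odd.*

b) *If $r$ is even and $n\ge\frac32r$, the largest dimension of a space of alternating forms on $F^n$ of constant rank $r$ is $\max(\frac32r,\,n-\frac r2)$.*

The case of odd rank in a) is not new (see [D-G-S], [G2]). We do not determine the maximum in b) for $n<\frac32r$. As a by-product we get two sharp bounds for $p$-groups with only two character degrees, or only two class sizes (Corollary 3.4).

*Notations*: Throughout the paper $T$ is a non-zero space of constant rank $r<q$, and $d=\dim T$. For $v\in V$ and $w\in W^*$ we put
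$$T_v=\{u\in T\mid uv=0\}\ ,\qquad T^w=\{u\in T\mid wu=0\}\ ;$$
their codimensions in $T$ are $\dim Tv$ and $\dim wT$. We denote by $P$ the set of $v\in V$ with $T_v\ne0$, and by $P'$ the set of $w\in W^*$ with $T^w\neq0$. Transposition exchanges $P$ and $P'$, and preserves compression spaces. A bar denotes extension of scalars to an algebraic closure $\bar F$.

## 1. The bound

(1.1) A non-zero homogeneous polynomial of degree $\le q$ cannot vanish at all $F$-points. Applying this to the minors of order $r+1$, we see that all elements of $\bar T$ have rank $\le r$. Let $\Omega\subset\bar T$ be the open set of elements of rank $r$; it contains $T\smallsetminus\{0\}$. The pairs $(u,v)\in\Omega\times\bar V$ with $uv=0$ form a vector bundle $\mathcal K$ over $\Omega$.

The following lemma goes back to Flanders [F] and Atkinson [A].

**Lemma 1.2.** *Let $S$ be a space of linear maps over $\bar F$, and $u\in S$ an element of maximal rank. Let $v\in\ker u$ and $x\in S$. Then $xv\in\operatorname{im}u$. Moreover, if $xv=uz$, then $xz\in\operatorname{im}u$.*

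*Proof*: The map $u+\varepsilon x$ has constant rank over $\bar F[[\varepsilon]]$, so $v$ lifts to an element $v+\varepsilon v_1+\varepsilon^2v_2+\cdots$ of its kernel. Thus $xv=-uv_1$ and $xv_1=-uv_2$. The first equality gives the first assertion. If $xv=uz$, then $z+v_1\in\ker u$, so $x(z+v_1)\in\operatorname{im}u$, and therefore $xz\in\operatorname{im}u$. ∎

In particular, if $u\in T$ is non-zero and $uv=0$, then $Tv\subset\operatorname{im}u$. We will use this constantly.

(1.3) The matrix of $\Lambda^ru$ has its entries in the ring of polynomials on $T$, and has rank one. Since that ring is factorial, we can write
$$\Lambda^ru=\sigma(u)\otimes\tau(u)\ ,$$
where $\sigma:T\to\Lambda^rV^*$ and $\tau:T\to\Lambda^rW$ are homogeneous polynomial maps defined over $F$. Their degrees $a$ and $b$ satisfy $a+b=r$ (compare the Chern classes used in [E-H]). For $u\in\Omega$, the vector $\tau(u)$ is non-zero and gives the Plücker coordinates of $\operatorname{im}u$. Transposition exchanges $a$ and $b$. If $b=0$ the image is constant, so $T$ is a compression space.

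**Lemma 1.4.** *For $u,u'\in\Omega$ we have $\dim(\operatorname{im}u+\operatorname{im}u')\le r+b$.*

*Proof*: We may assume that $u$ and $u'$ span a pencil. On this pencil $\tau$ defines a morphism of degree $\le b$ from $\mathbb P^1$ to the Grassmannian of $r$-planes in $\bar W$. The tautological sub-bundle pulls back to $\bigoplus_{i=1}^r\mathcal O(-b_i)$, with $b_i\ge0$ and $\sum b_i\le b$. Its fibres therefore span a subspace of $\bar W$ of dimension at most $\sum(b_i+1)\le r+b$. ∎

**Proposition 1.5.** *If $d>r+b$, then $P$ is a linear subspace of $V$.*

*Proof*: Let $v_0\in P$, and choose $u_0\neq0$ in $T_{v_0}$. For $u\in\bar T$, let $\tilde u:\bar V\to\bar W/\operatorname{im}u_0$ be the map induced by $u$. By Lemma 1.4 these maps have rank $\le b$.

For general $u\in\Omega$ the rank of $\tilde u$ is maximal. Lemma 1.2, applied to the space of the maps $\tilde u$, then gives
$$\dim\bar Tz\le r+b\qquad\text{for all } z\in\ker\tilde u\ .$$
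Now $\ker\tilde u$ contains $\ker u$, and it contains $v_0$ because $uv_0\in\operatorname{im}u_0$. Hence $\dim\bar T(v_0+v)\le r+b$ for general $(u,v)\in\mathcal K$. This is a closed condition and $\mathcal K$ is irreducible, so it holds on all of $\mathcal K$.

In particular, for every $v\in P$ we have $\dim T(v_0+v)<d$, that is, $v_0+v\in P$. ∎

**Lemma 1.6.** *Assume $P=V$. Then some $v\in V$ satisfies $\dim Tv=r$. If moreover $b\ge1$, we have $d\le r+b$.*

*Proof*: The maps $u\mapsto uv$, for $v\in V$, form a space of maps $T\to W$ of rank $\le r$. Choose $v$ for which this rank is maximal; by the argument of (1.1) it remains maximal over $\bar F$. Applying Lemma 1.2 to this space, we get $uV\subset Tv$ for all $u\in T_v$. Since $T_v\neq0$, we have $\dim Tv=r$.

Thus the restriction of $\tau$ to $T_v$ takes its values in the line $\Lambda^r(Tv)$. It is a form of degree $b$ in $d-r$ variables, with no non-trivial zero over $F$. If $b\ge1$, the Chevalley–Warning theorem gives $d-r\le b$. ∎

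(1.7) Let $V'$ be a subspace of $V$ containing $P$, of codimension $c$. The restriction to $V'$ of a non-zero element of $T$ has rank $r-c$. If $c=r$, then $T$ is a compression space. Otherwise restriction identifies $T$ with a space of constant rank $r-c$. If the latter is a compression space, so is $T$, with the same subspaces $V_1$ and $W_1$.

(1.8) We now prove the first part of Theorem A, by induction on $r$. Suppose that $d>\frac32r$ and that $T$ is not a compression space. Transposing if necessary, we may assume $1\le b\le r/2$, so that $d>r+b$. Then $P$ is a subspace of $V$ by Proposition 1.5, and it is proper by Lemma 1.6. By (1.7) and the induction hypothesis $T$ is a compression space, a contradiction. ∎

*Remarks* 1.9. a) The proof works over any $C_1$ field with more than $r$ elements. The result fails over $\mathbb R$. Indeed, for $(\alpha,\beta)\in\mathbb H^2$, the maps
$$\mathbb H\oplus\mathbb R^2\to\mathbb H^2\ ,\qquad (x,y,z)\mapsto(\alpha x-\beta y,\ \alpha z-\beta\bar x)$$
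(here $\bar x$ is the conjugate quaternion) form a space of dimension 8 and constant rank 5, which is not a compression space.

b) Some hypothesis on $q$ is necessary. Take $F=\mathbb F_2$ and $L=\mathbb F_{2^e}$ with $e\ge4$. For $(\alpha,\beta)\in L^2$, the maps
$$L\oplus F^2\to L^3\ ,\qquad (x,y,z)\mapsto(\alpha x+\beta y,\ \alpha x^2+\beta x,\ \alpha z)$$
form a space of dimension $2e$ and constant rank $e+1$. Its kernels span the source and its images are not all equal, so it is not a compression space.

c) For a compression space of constant rank, $W_1\ne0$ implies $d\le\dim V_1$, and $V_1\ne V$ implies $d\le\dim W/W_1$. Hence, if a space of $n\times n$ matrices attains Gow's bound $d=n$ and $n>\frac32r$, its non-zero elements have the same kernel or the same image. The space $\mathcal C_e$ shows that this fails for $n=\frac32r$.

d) Let $m=\dim V\ge 3$ and $r=m-1$. The graphs of the elements of $T$ are $m$-dimensional subspaces, any two of which meet in a line. If this line is not always the same, Theorem A and c) show that there are at most $q^{3(m-1)/2}$ of them. For arbitrary families with this property, the "sunflower bound" of [E-R] has order $q^{2m-2}$, improved to $q^{2m-2-1/6}$ in [B-D-D]. Our proof uses the linearity of $T$, and does not apply to arbitrary families.

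## 2. The case of equality

In this section we assume that $r=2e$, $d=3e$, and that $T$ is not a compression space. We may also assume that $TV=W$ and that no non-zero vector is killed by all of $T$. We will prove that $T$ is isomorphic to $\mathcal C_e$.

(2.1) By (1.7) and the first part of Theorem A, $P$ spans $V$; likewise $P'$ spans $W^*$. If $b<e$, Proposition 1.5 gives $P=V$, which contradicts Lemma 1.6. Therefore $b\ge e$, and similarly $a\ge e$, so $a=b=e$. Lemma 1.4 and its transpose now give, for non-zero $u,u'\in T$,
$$\dim(\operatorname{im}u+\operatorname{im}u')\le3e\ ,\qquad\operatorname{codim}(\ker u\cap\ker u')\le3e\ .\tag{$*$}$$

**Lemma 2.2.** *There exists $v\in P$ with $\dim Tv=r$, or $w\in P'$ with $\dim wT=r$.*

*Proof*: Assume the contrary. Then $\dim T_v>e$ for all $v\in P$, and $\dim T^w>e$ for all $w\in P'$. By Lemma 1.6 we have $P\ne V$, so $P$ is not a subspace. Similarly there exists $w\notin P'$; then $\dim wT=3e$, hence $\dim V\ge3e$.

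We claim that $\dim Tv>e$ for every $v\ne0$. Otherwise $\dim T_v\ge2e$, so for each $w\in P'$ there is a non-zero $u\in T_v\cap T^w$, and $Tv\subset\operatorname{im}u\subset\ker w$. Since $P'$ spans $W^*$ this gives $Tv=0$, which is excluded.

A vector $v$ killed by two non-zero elements $u,u'$ of $T$ satisfies $Tv\subset\operatorname{im}u\cap\operatorname{im}u'$. So the claim implies
$$\dim(\operatorname{im}u+\operatorname{im}u')=3e\ \Longrightarrow\ \ker u\cap\ker u'=0\ .\tag{$**$}$$

Choose $v_0,p\in P$ with $v_0+p\notin P$, and $u_0\neq0$ in $T_{v_0}$. Put $I=\operatorname{im}u_0$, and let $\tilde u:V\to W/I$ be the map induced by $u\in T$. For non-zero $u\in T_p$ we have
$$T(v_0+p)\subset I+Tp\subset I+\operatorname{im}u\ .$$
The first space has dimension $3e$, so by $(*)$ the three spaces are equal. Thus $\tilde u$ has rank $e$ for every non-zero $u\in T_p$, and the space $T'=\{u\in T\mid up\in I\}$ has dimension $2e$. By the claim, $T_p$ is a proper subspace of $T'$.

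There exists $u_1\in T'\smallsetminus T_p$ such that $\tilde u_1$ has rank $e$. Indeed it suffices that a certain non-zero form of degree $e+1\le q$ on $T'$, the product of a minor and a linear form, does not vanish at $u_1$. By $(**)$ we have
$$\ker u_0\oplus\ker u_1\subset\ker\tilde u_1\ .$$
The two sides have dimension $2(\dim V-2e)$ and $\dim V-e$. Since $\dim V\ge3e$, they are equal.

We can therefore write $p=k+p'$, with $k\in\ker u_0$ and $p'\in\ker u_1$. Here $k\ne0$, because $u_1p\ne0$. Since $Tk\subset I$, we have $T_{p'}\subset T'$. The subspaces $T_p$ and $T_{p'}$ of $T'$ both have dimension $>e$, so they contain a common element $u\ne0$. Then $k\in\ker u\cap\ker u_0$, while $\tilde u$ has rank $e$. This contradicts $(**)$. ∎

**Lemma 2.3.** *Let $v\in P$ with $\dim Tv=r$. The non-zero elements of $S=T_v$ have the same image $I$ and the same kernel $K$. Moreover $T^w=S$ for every non-zero $w\in I^\perp$, and $T_{v'}=S$ for every non-zero $v'\in K$.*

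*Proof*: We have $\dim S=e$, and every non-zero $u\in S$ has image $I=Tv$. Note that $I\neq W$, since $T$ is not a compression space. Let $w$ be a non-zero element of $I^\perp$. For $u\in S$ we define a bilinear form on $V$ by
$$B_u(z,z')=w(xz')\ ,\quad\text{where } x\in T \text{ satisfies } xv=uz\ .$$
This does not depend on the choice of $x$, because $wS=0$. The form $B_u$ depends linearly on $u$, and it is alternating by the second assertion of Lemma 1.2.

For $u\ne0$, every $x\in T$ occurs for some $z$. So the radical of $B_u$ is $K=(wT)^\perp$, which is independent of $u$. Its codimension $\rho=\dim wT$ satisfies $0<\rho\le r$. The Pfaffian of $B_u$ on $V/K$ is a form of degree $\rho/2$ on $S$ with no non-trivial zero. By Chevalley–Warning $e\le\rho/2$, hence $\rho=r$.

Thus $T^w$, which contains $S$, is equal to $S$. Similarly $\ker u$, which is contained in $K$, is equal to $K$. The last assertion follows by transposing the argument, starting from $w$ instead of $v$. ∎

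**Lemma 2.4.** *We have $\dim V=\dim W=3e$, and $\dim Tv=r$ for every $v\ne0$.*

*Proof*: By Lemmas 2.2 and 2.3 there exist both a vector $v_0\in P$ with $\dim Tv_0=r$ and a form $w_0\in P'$ with $\dim w_0T=r$. Put $\kappa=\dim V-r$. If $u\in T_{v_0}$ is non-zero and $u'\notin T_{v_0}$, Lemma 2.3 gives $\ker u\cap\ker u'=0$. Hence $\kappa\le e$ by $(*)$.

The variety $\mathcal K$ has dimension $3e+\kappa$, and the fibre of the projection $\mathcal K\to\bar V$ over $v_0$ is non-empty of dimension $e$. Since $\dim V=2e+\kappa$, this projection is dominant. It follows that $\dim\bar Tv\le r$ for all $v\in\bar V$, and so $\dim T_v\ge e$ for all $v\in V$.

Counting the pairs of non-zero elements $(u,v)\in T\times V$ with $uv=0$, we get
$$(q^{3e}-1)(q^\kappa-1)\ \ge\ (q^{2e+\kappa}-1)(q^e-1)\ .$$
The difference of the two sides is $(q^\kappa-q^e)(q^{2e}-1)$. Therefore $\kappa=e$ and equality holds, which means that $\dim T_v=e$ for all $v\ne0$. By symmetry $\dim W=3e$. ∎

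(2.5) Lemma 2.3 now attaches to each non-zero $v\in V$ a triple $(S,K,I)$, of dimensions $(e,e,2e)$. For two distinct triples we have
$$S_1\cap S_2=0\ ,\qquad K_1\cap K_2=0\ ,\qquad I_1^\perp\cap I_2^\perp=0\ .$$
Thus $I_1\cap I_2$ has dimension $e$, and each non-zero element of $S_1$ maps $K_2$ bijectively onto it.

It follows that $(S_1\oplus S_2)(K_1\oplus K_2)$ is contained in $I_1\cap I_2$. Comparing dimensions, we find $\ker u\subset K_1\oplus K_2$ for every non-zero $u\in S_1\oplus S_2$, and $T_v\subset S_1\oplus S_2$ for every non-zero $v\in K_1\oplus K_2$.

Let $(S_3,K_3,I_3)$ be the triple attached to a vector outside $K_1\oplus K_2$. Take indices modulo 3, and put $W_i=I_{i+1}\cap I_{i+2}$. We obtain
$$T=S_1\oplus S_2\oplus S_3\ ,\qquad V=K_1\oplus K_2\oplus K_3\ ,\qquad W=W_1\oplus W_2\oplus W_3\ ,$$
the last equality because $W=TV$. The component in $W_{i+2}$ of $(\sum u_j)(\sum k_j)$ is $u_ik_{i+1}+u_{i+1}k_i$.

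(2.6) Choose non-zero elements $s_i\in S_i$. The space $E=\ker(s_1+s_2+s_3)$ projects isomorphically onto each $K_i$; we use this to identify $K_i$ with $E$. We then identify $W_{i+2}$ with $E$ through $s_i:K_{i+1}\to W_{i+2}$.

For $u_i\in S_i$, let $a_i\in\mathrm{End}(E)$ be the restriction of $u_i$ to $K_{i+1}$, and $b_i$ the restriction of $-u_i$ to $K_{i-1}$. For $u_i=s_i$ we have $a_i=b_i=1$. The kernel of $u_1+u_2+u_3$ is defined by the equations $a_ik_{i+1}=b_{i+1}k_i$. It has dimension $e$, so when all the $u_i$ are non-zero we must have
$$a_3^{-1}\,b_1\,a_2^{-1}\,b_3\,a_1^{-1}\,b_2=1\ .$$
Taking two of the $u_j$ equal to $s_j$ gives $a_i=b_i$. Taking only one then shows that $a_i$ and $a_j$ commute for $i\ne j$.

Let $A_i\subset\mathrm{End}(E)$ be the space of the $a_i$. It has dimension $e$ and its non-zero elements are invertible, so $A_ix=E$ for every $x\ne0$. An endomorphism commuting with $A_i$ is therefore determined by its value at $x$. Hence the commutant of $A_i$ has dimension $\le e$, and it is equal to $A_j$ for both $j\ne i$.

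Thus $A_1=A_2=A_3$ is a field $L$ of degree $e$ over $F$, and $E$ is a line over $L$. The components $a_ik_{i+1}-a_{i+1}k_i$ are those of the cross product on $L^3$. This completes the proof of Theorem A. ∎

## 3. Symmetric and alternating forms

In this section $\dim V=n$, $W=V^*$, and $T$ is a space of symmetric forms or a space of alternating forms.

**Lemma 3.1.** *Assume that $T$ is a compression space and that $d>r$. Then $r$ is even, the elements of $T$ have a common totally isotropic subspace of codimension $r/2$, and $d\le n-\frac r2$.*

*Proof*: Put $V_2=W_1^\perp$. We have $u(V_1,V_2)=u(V_2,V_1)=0$ for all $u\in T$, and $\operatorname{codim}V_1+\operatorname{codim}V_2=r$. Replacing $(V_1,V_2)$ by $(V_1\cap V_2,\,V_1+V_2)$, we may assume $V_1\subset V_2$.

Each non-zero $u\in T$ induces an injection $V/V_1\to V_2^*$. So for $z\notin V_1$, the map $u\mapsto u(z,\cdot)$ embeds $T$ in $V_2^*$. If $V_2\ne V_1$ we can take $z\in V_2$. The image is then contained in $(V_2/V_1)^*$, which gives $d\le r$, contrary to the hypothesis. Therefore $V_1=V_2$, and the lemma follows. ∎

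**Lemma 3.2.** *Assume that $q$ is odd, that $T$ consists of symmetric forms, and that $d>r$. Then $T$ is a compression space.*

*Proof*: Let $v\in P$, and $u\ne0$ in $T_v$. If $uz=xv$ with $x\in T$, Lemma 1.2 gives $xz\in\operatorname{im}u\subset v^\perp$, hence $u(z,z)=x(v,z)=0$. So $u^{-1}(Tv)/\ker u$ is totally isotropic in $V/\ker u$, and $\dim Tv\le r/2$.

Since $d>r$, any two vectors $v,v'\in P$ lie in the kernel of a common non-zero element of $T$. Thus $P$ is a subspace, and it is totally isotropic for every $x\in T$ by Lemma 1.2. The restrictions $P\to V^*$ of the non-zero elements of $T$ therefore have rank $\le r/2$. We conclude by Theorem A and (1.7). ∎

(3.3) *Proof of Theorem B.* The upper bounds follow from Lemma 3.1, together with Lemma 3.2 in case a) and Theorem A in case b). They are attained by the following examples; in the first two we add a common radical to reach dimension $n$.

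– The symmetric forms $\mathrm{Tr}(\lambda xy)$ on $\mathbb F_{q^r}$, for $\lambda\in\mathbb F_{q^r}$, give dimension $r$.

– For $r=2e$ and $L=\mathbb F_{q^e}$, the alternating forms $\mathrm{Tr}\det(\lambda,x,y)$ on $L^3$, for $\lambda\in L^3$, give dimension $\frac32r$.

– For $r=2e$, let $M=\mathbb F_{q^{n-e}}$, and let $U\subset M$ be a subspace of dimension $e$. For $\lambda\in M$, the forms
$$\big((x,y),(x',y')\big)\mapsto\mathrm{Tr}\big(\lambda(xy'\pm x'y)\big)$$
on $M\oplus U$ are symmetric or alternating according to the sign. They have rank $r$ for $\lambda\ne0$, and give dimension $n-\frac r2$. ∎

**Corollary 3.4.** *Let $G$ be a finite $p$-group of class $2$, with centre $Z$, whose derived group $G'$ is elementary abelian.*

a) *Suppose that all non-linear irreducible characters of $G$ have degree $p^e$, with $p>2e$. Then $G$ has an abelian subgroup of index $p^e$, or $|G'|\le p^{3e}$.*

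b) *Suppose that all non-central conjugacy classes of $G$ have $p^r$ elements, with $p>r$. Then $|G'|=p^r$, or $|G/Z|\le p^{3r/2}$.*

*Proof*: The group $V=G/Z$ is a vector space over $\mathbb F_p$, and the commutator defines a surjection $\Lambda^2V\to G'$.

a) Each non-trivial character $\lambda$ of $G'$ gives a non-zero alternating form on $V$. If this form has rank $2s$, the irreducible characters of $G$ lying over $\lambda$ have degree $p^s$. So the dual of $G'$ is a space of alternating forms of constant rank $2e$. If $|G'|>p^{3e}$, Theorem A and Lemma 3.1 provide a common isotropic subspace of codimension $e$. Its inverse image in $G$ is abelian.

b) The maps $[x,\cdot\,]:V\to G'$, for $x\in V$, form a space of dimension $\dim V$ and constant rank $r$. If $|G/Z|>p^{3r/2}$, this is a compression space. Since $[x,x]=0$ we must have $V_1=V$, hence $G'=W_1$ has dimension $r$. ∎

*Remark* 3.5. Both bounds are attained, with $r=2e$. Take $L=\mathbb F_{p^e}$ and $G=L^3\times L^3$, with the product $(x,z)(x',z')=(x+x',\,z+z'+\frac12\,x\times x')$. For $r\le3$ the groups in b) have been classified in [I] and [N-Y].
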